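\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The algebraic degree for arbitrary constraints]{The algebraic degree of a semidefinite program with arbitrary constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N10, 90C22}
\begin{abstract}
For every $m$-dimensional space of constraint matrices, we determine the algebraic degree of the associated semidefinite program up to a factor $e^{O(m)}$, uniformly in the size of the matrices. The result covers all sparsity patterns and the Gram spectrahedra of forms. For the Max-Cut relaxation we obtain an exact formula.
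\end{abstract}
\maketitle

\section{The algebraic degree of a space of constraints}

Let $S_n$ be the space of complex symmetric $(n\times n)$-matrices, and let $L\subset S_n$ be any subspace, with basis $A_1,\dots,A_m$. Put $\cA(X)=(\tr A_1X,\dots,\tr A_mX)$. For real data, the problem of minimizing $\tr CX$ subject to $\cA(X)=b$ and $X\succeq0$ has the critical equations
\begin{equation}\label{kkt}
\cA(X)=b,\qquad Y\in C+L,\qquad XY=0 .
\end{equation}
Let $\delta(L,r)$ be the number of complex solutions with $Y$ of rank $r$, when $b$ and $C$ are general, and let $\delta(L)=\sum_r\delta(L,r)$.

When $L$ is general as well, $\delta(L,r)$ is the algebraic degree $\delta(m,n,r)$ of Nie, Ranestad and Sturmfels \cite{NRS}. Graf von Bothmer and Ranestad computed it in \cite{BR}, and a second formula, conjectured in \cite{NRS}, was proved in \cite{MMMSV}. But the constraints that occur in combinatorial optimization, matrix completion and sums of squares are very special, and for them these formulas give only upper bounds. The earlier work on special constraints that we know concerns particular cases, such as rank one solutions of quadratic programs \cite{CHS} and the central curves of three small sum of squares programs \cite{HST}.

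Our formula applies to every $L$. View the elements of $L$ as bilinear forms, and write $L|_U$ for the space of their restrictions to a subspace $U\subset\C^n$. For $t>0$ let
$$f_L(t)=\min_{U\subset\C^n}\bigl(\dim L|_U+t\codim U\bigr).$$
This is the cheapest way to remove all constraints, if dropping a constraint costs $1$ and dropping a row and column costs $t$. The function $f_L$ is nondecreasing and at most $\min(m,nt)$.

\begin{theorem}\label{main}
There is an absolute constant $c_0$ such that, for all $n$ and every subspace $L\subset S_n$ of dimension $m\ge1$,
$$\Bigl|\,\log\delta(L)-\int_0^{\sqrt m}f_L(t)\,\frac{dt}t\,\Bigr|\le c_0\,m .$$
\end{theorem}

At most $\sqrt{2m}$ ranks contribute to $\delta(L)$, so the same estimate holds for $\max_r\delta(L,r)$. If $L$ is spanned by rational matrices, this number is the degree over $\mathbb Q$ of the optimal solution for suitable rational $b$ and $C$ (Section 2).

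The integral is at most $m\log(n/\sqrt m)+m$. Symmetry does not lower it by more than $O(m)$.

\begin{cor}\label{sym}
If $L$ is invariant under a group of unitary matrices that acts irreducibly on $\C^n$, then
$$\log\delta(L)=m\log(n/\sqrt m)+O(m).$$
This applies to optimization over the Gram spectrahedron of a form of degree $2d$ in $k$ variables, where $n=\binom{k+d-1}d$ and $m=\binom{k+2d-1}{2d}$.
\end{cor}

\begin{cor}\label{graph}
Let the constraints prescribe the entries $X_{uv}$ for the $m$ edges $uv$ of a graph, loops allowed, and let $d_u$ be the number of edges at $u$. Then, with $\log^+=\max(\log,0)$,
$$\log\delta(L)=\sum_{uv}\log^+\frac{\sqrt m}{\max(d_u,d_v)}+O(m).$$
\end{cor}

For diagonal constraints the count can be made exact. For a strict partition $I=(I_1>\dots>I_s>0)$, let $g^I$ be the number of standard shifted tableaux of shape $I$, and let $\nu(I)$ be the partition with parts $I_i-(s+1-i)$. The Lascoux coefficients $\psi_I$ are the nonnegative integers defined by the expansion in Schur polynomials
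\begin{equation}\label{psi}
\prod_{1\le i\le j\le s}(1-x_i-x_j)^{-1}=\sum_I\psi_I\,s_{\nu(I)}(x_1,\dots,x_s).
\end{equation}
They are the coefficients used in \cite{BR}, and have closed Pfaffian expressions \cite{LLT}.

\begin{theorem}\label{maxcut}
For the Max-Cut relaxation, with constraints $X_{11}=\dots=X_{nn}=1$ and general $C$, the number of critical points with $X$ of rank $s$ is
$$\sum_I\psi_I\,g^I,$$
summed over the strict partitions $I$ of $n$ with exactly $s$ parts.
\end{theorem}

Note that the cost matrix is always general, and that Theorem \ref{main} gives the leading term of $\log\delta(L)$ only when the integral is large compared with $m$. In Corollary \ref{sym} this means $m=o(n^2)$.

Theorem \ref{maxcut} and the upper bound in Theorem \ref{main} come from a relative version of the desingularization in \cite{BR}. The lower bound is the main difficulty, since a special $L$ can lose solutions at infinity. We prove it by writing $\delta(L)$ as the integral of a nonnegative function.

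\section{The degree of the analytic center}

The variety $\{XY=0\}$ has one component for each $r$, the conormal variety of the matrices of rank at most $r$. It has dimension $\binom{n+1}2$, and the pairs of ranks $(n-r,r)$ form a smooth dense open subset of it \cite{NRS}. So for general $b$ and $C$ the solutions of \eqref{kkt} are finite in number, reduced, and of complementary ranks. By Sard's theorem, $C+L$ is transversal to the matrices of each rank. The normal space at $Y$ is $\{X:XY=0\}$, so for general $C$
\begin{equation}\label{trans}
\cA(X)=0,\quad Y\in C+L,\quad XY=0\qquad\Longrightarrow\qquad X=0 .
\end{equation}
In particular $\delta(L,n-s)=0$ unless $\binom{s+1}2\le m$.

Real positive semidefinite pairs are Zariski dense in each component. Hence, if $L$ is rational and $\delta(L,r)>0$, the optimal $Y$ has rank $r$ for a nonempty open set of real data. By Hilbert's irreducibility theorem, that set contains rational data whose optimal pair generates a field of degree $\delta(L,r)$.

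\begin{proposition}\label{center}
For general $b$ and $C$, the equation $\cA\bigl((C+y)^{-1}\bigr)=b$ has exactly $\delta(L)$ solutions $y\in L$.
\end{proposition}
\begin{proof}
Replacing $b$ by $b/\mu$, we count the solutions of \eqref{kkt} with $XY=0$ replaced by $XY=\mu I$, for small $\mu\ne0$. Fix $C$. Expand a solution $y=\sum y_eA_e$ as a Puiseux series in $\mu$ whose coefficients are algebraic functions of $b$. With $F=\det(C+y)$, the equations give
$$\sum_eb_e\,\partial y_e=\mu\,\partial F/F$$
for $\partial=\partial/\partial\mu$ and for $\partial=\partial/\partial b_e$. In both cases the right side has no pole at $\mu=0$. The first choice shows that $b\cdot y$ has no pole. The second shows that $y_e=\partial(b\cdot y)-\mu\,\partial F/F$ has no pole. Then $X$ has no pole either, since its leading coefficient would contradict \eqref{trans}. So every solution converges to a solution of \eqref{kkt}.

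Near a pair of complementary ranks, in a suitable basis, the triples with $XY=\mu I$ are parametrized by
$$X=g\,(X_1\oplus\mu Y_2^{-1})\,g^T,\qquad Y=g^{-T}(\mu X_1^{-1}\oplus Y_2)\,g^{-1},$$
with $g$ block lower unipotent. By the implicit function theorem, each solution of \eqref{kkt} is the limit of exactly one solution.
\end{proof}

Thus $\delta(L)$ counts the critical points of $\log\det(C+y)-b\cdot y$. It is unchanged when $L$ is replaced by $gLg^T$. Taking a Schur complement shows that it is also unchanged when $L$ is bordered by zero rows and columns. We set $\delta(0)=1$.

\begin{lemma}\label{restrict}
For every subspace $U\subset\C^n$ we have $\delta(L)\ge\delta(L|_U)$.
\end{lemma}
\begin{proof}
We may assume that $U$ is spanned by the first $n-1$ basis vectors. Write $L=L_0\oplus L_1$, where $L_1$ is the kernel of restriction to $U$. Let $Y_0$ be the upper left block of $C+y$, let $v$ be the first $n-1$ entries of its last column, and put $q=y_{nn}-v^TY_0^{-1}v$.

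Suppose first that the matrix unit $E_{nn}$ is not in $L$. Take $C_{nn}=1/\epsilon$ and $b=(b_0,\epsilon b_1)$. The critical equations are
$$\nabla_0\log\det Y_0+\frac{\epsilon\nabla_0q}{1+\epsilon q}=b_0,\qquad\frac{\nabla_1q}{1+\epsilon q}=b_1 .$$
At $\epsilon=0$ the first equation has $\delta(L|_U)$ nonsingular solutions, and for general data their matrices $Y_0$ avoid any given proper subvariety. Since the last column map is injective on $L_1$ even without its corner entry, $q$ is then a nondegenerate quadratic function on $L_1$. So the second equation has one nonsingular solution for each $Y_0$. These solutions persist for small $\epsilon$, and the number of nonsingular solutions for any data is at most $\delta(L)$.

If $E_{nn}\in L$, write $L=L_0\oplus L_1\oplus\C E_{nn}$ with $y_{nn}=0$ on the first two summands, and take $b=(b_0,\epsilon b_1,\epsilon)$. The last equation says that the Schur complement of $Y_0$ equals $1/\epsilon$. The others become the displayed equations without their denominators, and the same argument applies.
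\end{proof}

\section{A Chern number on a desingularization}

Let $P$ be a smooth projective variety of dimension $m$, and let $E=\bigoplus_{u=1}^n\cO(\ell_u)$ be a sum of globally generated line bundles. Let $Y,A_1,\dots,A_m$ be sections of $S^2E$. Consider the variety $F$ of triples $(p,K,[X])$, where $K\subset E_p^*$ has dimension $s$ and $[X]\in\P(S^2K)$. On $F$ we impose the equations
\begin{equation}\label{eqs}
Y(p)K=0,\qquad b_1\tr A_eX=b_e\tr A_1X\quad(2\le e\le m).
\end{equation}
We write $Q_I$ for the Schur $Q$-functions \cite[III.8]{Mac}. They have nonnegative coefficients, and appear in a similar role in \cite{MMMSV}.

\begin{proposition}\label{chern}
The equations \eqref{eqs} define the zero scheme of a section of a globally generated bundle of rank $\dim F$. Its top Chern number is
$$\sum_I\psi_I\int_PQ_I(\ell_1,\dots,\ell_n),$$
summed over the strict partitions of $m$ with $s$ parts. In particular, this number bounds the number of isolated solutions.
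\end{proposition}
\begin{proof}
The bundle is $(S^2E/S^2K^\perp)\oplus\cO(1)^{m-1}$, and each summand is a quotient of $S^2E$. Let $x_1,\dots,x_s$ be the Chern roots of $K^*$, and $x_{s+1},\dots,x_n$ those of $K^\perp$. The first summand has top Chern class $\prod_{i\le s,\ i\le j}(x_i+x_j)$. The class $c_1(\cO(1))^{m-1}$ pushes forward to the Grassmann bundle as the part of \eqref{psi} of degree $m-\binom{s+1}2$. Finally, the product of $s_{\nu(I)}(x_1,\dots,x_s)$ with that top Chern class pushes forward to $P$ as
$$2^s\sum_{w\in\mathfrak S_n/\mathfrak S_{n-s}}w\Bigl(x_1^{I_1}\cdots x_s^{I_s}\prod_{i\le s,\ i<j}\frac{x_i+x_j}{x_i-x_j}\Bigr)=Q_I(\ell_1,\dots,\ell_n).$$
This last step is Pragacz's formula \cite{Pr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxcut}]
Scaling by diagonal matrices shows that $b=(1,\dots,1)$ is as good as a general $b$. Take $P=(\P^1)^n$ with coordinates $(p_u:q_u)$, and let $\ell_u$ be the hyperplane class of the $u$-th factor. Put
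$$Y=(C_{uv}p_up_v)+\diag(q_1^2,\dots,q_n^2),\qquad A_u=p_u^2E_{uu}.$$
At a solution of \eqref{eqs} the numbers $p_u^2X_{uu}$ are all equal. Suppose that they vanish. If $p_u=0$, then $YX=0$ forces the $u$-th row of $X$ to vanish. On the remaining indices $X$ has zero diagonal, so \eqref{trans} for that submatrix of $C$ gives $X=0$, which is impossible.

Hence all $p_u$ are nonzero, and we have a solution of \eqref{kkt} with $y_u=(q_u/p_u)^2$ and $X$ of rank $s$. For general $C$ no $y_u$ is zero, so each solution of \eqref{kkt} lifts to $2^n$ reduced solutions of \eqref{eqs}. The coefficient of $\ell_1\cdots\ell_n$ in $Q_I$ is $2^ng^I$, and the formula follows.
\end{proof}

\begin{proposition}\label{upper}
We have $\log\delta(L)\le\int_0^{\sqrt m}f_L(t)\,dt/t+O(m)$.
\end{proposition}
\begin{proof}
For $j\ge0$ let $t_j=2^{-j}\sqrt m$, and let $U_j$, of codimension $c_j$, attain the minimum $f_L(t_j)$. Then $f_L(t_{j+1})\le f_L(t_j)-c_jt_j/2$, so
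\begin{equation}\label{tele}
\sum_jc_jt_j\le2m .
\end{equation}
Let $W_j=U_0\cap\dots\cap U_j$, of codimension $k_j\le c_0+\dots+c_j$ (here $c_0=\codim U_0$). Let $L_j\subset L$ consist of the forms that vanish on $W_j$, and let $m_j=\dim L_j/L_{j-1}$, where $L_{-1}=0$. We have $L_j=L$ for large $j$, and
\begin{equation}\label{jm}
\sum_jjm_j=\sum_j\dim L|_{W_j}\le\sum_jf_L(t_j)\le m+\frac1{\log2}\int_0^{\sqrt m}f_L(t)\frac{dt}t .
\end{equation}

Choose a basis of $\C^n$ in which the last $n-k_j$ vectors span $W_j$. The matrices in $L_j$ are then supported on the first $k_j$ rows and columns. Split the filtration of $L$, and compactify $L$ to $P=\prod_j\P^{m_j}$, with hyperplane classes $H_j$. Put $\ell_u=\sum_{j:\,k_j\ge u}H_j$. The entry $(u,v)$ of $C+y$ is affine linear in those groups of variables with $k_j\ge\min(u,v)$. So $C+y$ and the constant matrices $A_e$ homogenize to sections of $S^2E$. The solutions of \eqref{kkt} with $X$ of rank $s$ give isolated solutions of \eqref{eqs}.

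The integral $\int_PQ_I(\ell)$ is the coefficient of $\prod H_j^{m_j}$ in a polynomial with nonnegative coefficients. Substituting $H_j=2^{-j-2}$ bounds it by $4^m\,2^{\sum jm_j}Q_I(\ell)$, where the $\ell_u$ are now numbers in $[0,1/2]$. By \eqref{tele},
$$\sum_u\ell_u\le\sum_jk_j2^{-j-2}\le\tfrac12\sum_jc_j2^{-j}\le\sqrt m .$$
The Cauchy identity for $Q$-functions therefore gives
$$2^{-s}Q_I(\ell)^2\le\prod_{u,v}\frac{1+\ell_u\ell_v}{1-\ell_u\ell_v}\le e^{3m}.$$
Setting $x_i=1$ in the relevant homogeneous part of \eqref{psi} gives $\sum_I\psi_I\le4^m$. Now apply Proposition \ref{chern} and \eqref{jm}, and sum over $s$.
\end{proof}

\section{An integral over the Lagrangian Grassmannian}

In this section $a\gtrsim b$ means that $a\ge c^mb$ for an absolute constant $c>0$. We give $S_n$ the Hermitian product $\langle A,B\rangle=\tr AB^*$ and the corresponding Lebesgue measure. The matrices $e_{ii}=E_{ii}$ and $e_{ij}=(E_{ij}+E_{ji})/\sqrt2$, $i<j$, form an orthonormal basis.

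Let $\mathbf P_n$ be the probability measure on $S_n$ with density
$$\gamma_n\det(I+ZZ^*)^{-n-1}.$$
It is the invariant measure of the Lagrangian Grassmannian, in its big cell. For $N=\binom{s+1}2$, the Lagrangian Grassmannian that compactifies $S_s$ has degree $2^{N-s}g^{(s,\dots,1)}\le2^N\sqrt{N!}$. Its volume $1/\gamma_s$ is $\pi^N/N!$ times its degree. Hence
\begin{equation}\label{gamma}
\gamma_s\ge(2\pi)^{-N}\sqrt{N!}\ge(s/15)^N .
\end{equation}

A matrix with law $\mathbf P_n$ can be written $V\diag(z_1,\dots,z_n)V^T$, where $V$ is Haar distributed in $U(n)$ and independent of $z_1>\dots>z_n>0$. The Jacobian of this factorization is proportional to $\prod_{i<j}(z_i^2-z_j^2)\prod d(z_i^2)$, see \cite{Hua}. So the numbers $x_j=(1+z_j^2)^{-1}$ have the density
$$\theta_n\prod_{i<j}(x_j-x_i)\qquad\text{on}\qquad0<x_1<\dots<x_n<1,$$
for a normalizing constant $\theta_n$.

\begin{lemma}\label{edge}
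There is an absolute constant $K$ such that, for $n$ large in terms of $m$, the event that $x_j\le Kj^2/n^2$ for all $j\le m$ has probability at least $1/2$.
\end{lemma}
\begin{proof}
The $x_j$ have the law of the eigenvalues of $(W_1+W_2)^{-1}W_1$, where $W_i=G_iG_i^T$ and the $G_i$ are independent real standard Gaussian $n\times(n+1)$ matrices \cite[Theorem 3.3.4]{Mu}. We use Szarek's estimate in the form of \cite[Theorem 1.1]{Wei}: for $\tau>1$, the $l$-th smallest singular value of a square standard Gaussian matrix of size $n$ exceeds $c_1\tau l/\sqrt n$ with probability at most $e^{-c_2\tau l}$, where $c_1,c_2>0$ are absolute.

Add a row to $G_1$, and use interlacing and a union bound. With probability at least $3/4$, the $j$-th smallest eigenvalue of $W_1$ is at most $Kj^2/2n$ for all $j\le m$. On the span of the first $m$ eigenvectors of $W_1$ we have $W_2\succeq(n/2)I$, with probability tending to $1$ as $n\to\infty$. The min-max principle finishes the proof.
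\end{proof}

The next proposition is the main estimate. For $T_1,\dots,T_m\in S_n$ put
$$\cT(Z)=(\tr T_eZ)_e,\qquad h_T(Z)=\det(\tr ZT_eZT_f)_{e,f},\qquad p=T_1\wedge\dots\wedge T_m .$$

\begin{proposition}\label{local}
Let $n$ be large in terms of $m$, and let $\cT:S_n\to\C^m$ have operator norm at most $1$. Let $Z$ have law $\mathbf P_n$. Then, for every $S\in S_n$,
$$\Lambda:=\liminf_{\eta\to0}\ \E\Bigl[\,|h_T(Z+S)|^2\,(\eta/\pi)^m\,e^{-\eta\|\cT(Z+S)\|^2}\Bigr]\gtrsim\sqrt{m!}\,\|p\|^4 .$$
\end{proposition}
\begin{proof}
\emph{Step 1: a shape.} Write $V_\lambda$ for the irreducible $GL_n$-module of highest weight $\lambda$. The module $\bigwedge^mS_n$ is the direct sum of the $V_{\lambda(I)}$ over the strict partitions $I$ of $m$, where $\lambda(I)=(I_1,\dots,I_s\,|\,I_1-1,\dots,I_s-1)$ in Frobenius notation \cite[I.5, Example 9]{Mac}. A highest weight vector is the wedge of the $e_{ij}$ over the shifted diagram of $I$.

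There are at most $2^m$ summands. Choose $I$ so that the component of $p$ has squared norm at least $2^{-m}\|p\|^2$. Let $s$ be its number of parts, and put
$$\lambda=\lambda(I),\qquad\nu=\nu(I),\qquad N=\tbinom{s+1}2,\qquad k=|\nu|=m-N .$$
The shifted diagram of $I$ consists of the triangle $D=\{(i,j):i\le j\le s\}$ and a copy of $\nu$ in the columns $j>s$.

For $V\in U(n)$ and a set $B$ of $m$ pairs, let $p_B(V)$ be the Pl\"ucker coordinate of $\bigwedge_eV^TT_eV$. Let $p_I(V)$ be the one at the shifted diagram of $I$. By Schur orthogonality,
\begin{equation}\label{schur}
\E_V|p_I(V)|^2\gtrsim\|p\|^2/\dim V_\lambda .
\end{equation}

\emph{Step 2: the limit.} Group the $s$ largest singular values together, and write
$$Z=V(\eta^{-1/2}X\oplus Z')V^T,\qquad X\in S_s,\qquad Z'=\diag(z_je^{i\phi_j})_{j>s}.$$
Here $V$ is Haar distributed and the phases $\phi_j$ are uniform. They are independent of each other and of $(X,x_{s+1},\dots,x_n)$. On the set $x_s<x_{s+1}$, the latter has density
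$$\eta^{-N}\gamma_s\det(I+XX^*/\eta)^{-s-1}\ \frac{\theta_n}{\theta_s}\prod_{i<j,\ j>s}(x_j-x_i),$$
where $x_1,\dots,x_s$ are computed from $\eta^{-1/2}X$. As $\eta\to0$, this measure divided by $\eta^N$ has density converging to that of $\gamma_s|\det X|^{-2s-2}\,dX\,d\omega$, where
$$d\omega=\frac{\theta_n}{\theta_s}\prod_{j>s}x_j^s\prod_{s<i<j}(x_j-x_i)\,dx_{s+1}\cdots dx_n .$$
Let $\Omega$ be the set where $x_j\le Kj^2/n^2$ for $s<j\le m$. Since $x_j-x_i\le x_j$, the event of Lemma \ref{edge} has probability at most $(Ks^2/n^2)^N\omega(\Omega)$. So
\begin{equation}\label{omega}
\omega(\Omega)\gtrsim(n/s)^{2N},\qquad\text{and on $\Omega$}\qquad z_j^2\ge\frac{n^2}{2Kj^2}\quad(s<j\le m).
\end{equation}

Expand $h_T(Z+S)$ by the Cauchy--Binet formula. Each occurrence of an index $\le s$ in a Pl\"ucker coordinate contributes a factor $\eta^{-1/4}$. The number of occurrences is at most $m+N$, with equality exactly for the sets $D\cup B$ with $B\subset\{1,\dots,s\}\times\{s+1,\dots,n\}$. Therefore $\eta^{(m+N)/2}h_T(Z+S)$ converges to $(\det X)^{s+1}f$, where
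$$f=\sum_{B,B'}p_{D\cup B}(V)\,p_{D\cup B'}(V)\,\det\bigl(X\otimes(Z'+S')\bigr)_{B,B'}$$
and $S'$ is the lower right block of $V^{-1}SV^{-T}$. Moreover $\eta\|\cT(Z+S)\|^2$ converges to
$$\|\cT(V(X\oplus0)V^T)\|^2=\langle G_VX,X\rangle,$$
which defines a Hermitian operator $G_V$ on $S_s$. The powers of $\eta$ and of $\det X$ cancel, and Fatou's lemma gives
\begin{equation}\label{fatou}
\Lambda\ge\pi^{-m}\gamma_s\int_\Omega\E_V\E_\phi\int_{S_s}|f|^2e^{-\langle G_VX,X\rangle}\,dX\,d\omega .
\end{equation}

\emph{Step 3: one coefficient.} Let $\nu'$ be the conjugate of $\nu$. Regard $f$ as a polynomial in the diagonal entries $\zeta_j$ of $Z'$, and let $f_\nu(X)$ be the coefficient of $\prod_j\zeta_{s+j}^{\nu'_j}$. This monomial has the top degree $k$, so $f_\nu$ does not depend on $S'$. By Parseval's identity,
$$\E_\phi|f|^2\ge|f_\nu(X)|^2\prod_jz_{s+j}^{2\nu_j'}.$$
The polynomial $f_\nu$ is the sum of $p_{D\cup B}\,p_{D\cup B'}\prod_j\det X_{B_j,B'_j}$ over those $B,B'$ whose parts $B_j,B_j'$ in column $s+j$ have $\nu'_j$ elements. Only one term has weight $2\nu$ for the diagonal torus, namely the one with $B_j=B_j'=\{1,\dots,\nu_j'\}$. It equals $p_I(V)^2\Delta$, where $\Delta$ is the product of the leading principal minors of $X$ of sizes $\nu'_1,\nu'_2,\dots$.

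Give polynomials on $S_s$ the Fock product $(f,g)=\pi^{-N}\int f\bar g\,e^{-\|X\|^2}dX$. Distinct weights are orthogonal, so $(f_\nu,\Delta)=p_I(V)^2\|\Delta\|^2$. Also $\|\Delta\|^2\ge\prod\nu_i!$, because $\Delta$ contains the monomial $\prod X_{ii}^{\nu_i}$ with coefficient $1$.

If $p_I(V)\ne0$, then $G=G_V$ is invertible, and $(f_\nu,\Delta)=(f_\nu\circ G^{-1/2},\Delta\circ G^{1/2})$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{fock}
\int|f_\nu|^2e^{-\langle GX,X\rangle}dX=\frac{\pi^N\|f_\nu\circ G^{-1/2}\|^2}{\det G}\ge\pi^N\|\Delta\|^2\,\frac{|p_I(V)|^4}{\beta(V)},
\end{equation}
where $\beta(V)=\det G\cdot\|\Delta\circ G^{1/2}\|^2/\|\Delta\|^2$.

\emph{Step 4: the average over $V$.} Let $\Gamma=\cT^*\cT$. It has rank at most $m$ and norm at most $1$, and $G_V$ is a compression of its conjugate by $V$. The Hermitian product identifies $\Delta/\|\Delta\|$ with a multiple of a unit highest weight vector $v\in\mathrm{Sym}^kS_n$ of weight $2\nu$. So
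$$\xi=\bigl(\textstyle\bigwedge_De_{ij}\bigr)\otimes v\in\bigwedge^NS_n\otimes\mathrm{Sym}^kS_n$$
is a unit highest weight vector of weight $\kappa$, where $\kappa_i=s+1+2\nu_i$ for $i\le s$ and $\kappa_i=0$ otherwise. We have
$$\beta(V)=\bigl\langle(\textstyle\bigwedge^N\Gamma\otimes\mathrm{Sym}^k\Gamma)\,V\xi,V\xi\bigr\rangle .$$
The vector $\xi$ generates an irreducible module. So $\E_V\beta\cdot\dim V_\kappa$ is at most the trace of this positive operator, which is at most $\binom mN\binom{m+k-1}k\le8^m$. By Cauchy--Schwarz and \eqref{schur},
\begin{equation}\label{avg}
\E_V\frac{|p_I|^4}\beta\ge\frac{(\E_V|p_I|^2)^2}{\E_V\beta}\gtrsim\|p\|^4\frac{\dim V_\kappa}{(\dim V_\lambda)^2}\gtrsim\|p\|^4\frac{H(\lambda)^2}{n^{2m}H(\kappa)} .
\end{equation}
Here $H$ is the product of the hook lengths. The last step is the hook-content formula, for $n\ge4m$ and $|\lambda|=|\kappa|=2m$.

\emph{Step 5: hook lengths.} We have
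$$\prod_j(s+j)^{\nu_j'}=\prod_i\frac{(s+\nu_i)!}{s!}\le2^{s^2+k}\prod_i\nu_i!\,,\qquad s^2\le2N .$$
Combine this with \eqref{gamma} and \eqref{omega}--\eqref{avg}. The powers of $n$ cancel, and
\begin{equation}\label{hooks}
\Lambda\gtrsim\|p\|^4\,\frac{H(\lambda)^2}{H(\kappa)\,s^N\prod\nu_i!}.
\end{equation}
Put $J=\prod_{i,j\le s}(I_i+I_j)$. This is the product of the hook lengths of $\lambda$ in its Durfee square. The rest of $\lambda$ contains copies of $\nu$ and $\nu'$, so $H(\lambda)\ge J\,H(\nu)^2$.

The hook length of $\kappa$ at $(i,j)$, for $j\le s+1$, is $2I_i+i-j$. It is at most $2(I_i+I_j)$ for $j\le s$, and at most $2^{I_i}$ for $j=s+1$. The remaining cells contribute $H(2\nu)\le4^kH(\nu)^2$. Hence $H(\kappa)\le8^mH(\lambda)$.

Next, $J\ge(s!)^s\gtrsim s^{2N}$ and $H(\nu)\ge\prod\nu_i!$, so $H(\lambda)^{1/2}\gtrsim s^N\prod\nu_i!$. Thus \eqref{hooks} gives $\Lambda\gtrsim\|p\|^4H(\lambda)^{1/2}$. Finally $(2m)!/H(\lambda)$ is the dimension of an irreducible representation of $\mathfrak S_{2m}$, so $H(\lambda)\ge\sqrt{(2m)!}\ge m!$.
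\end{proof}

\begin{proposition}\label{lower}
If $L$ has a basis $B_1,\dots,B_m$ with $\sum B_eB_e^*\preceq I$, then
$$\delta(L)\gtrsim\sqrt{m!}\,\det\langle B_e,B_f\rangle .$$
\end{proposition}
\begin{proof}
Border $L$ by zeros, so that $n$ is large, and take the basis $A_e$ orthonormal. Let $C$ have law $\mathbf P_n$, and let $b$ have density $(\eta/\pi)^me^{-\eta\|b\|^2}$. The map $y\mapsto\cA(W)$, where $W=(C+y)^{-1}$, has complex Jacobian $\pm h_A(W)$. By Proposition \ref{center} and the area formula, for every $\eta>0$,
\begin{equation}\label{area}
\delta(L)=\int_L\E_C\Bigl[\,|h_A(W)|^2\,(\eta/\pi)^me^{-\eta\|\cA(W)\|^2}\Bigr]\,dy .
\end{equation}

Fix $y$, and put $R=I+yy^*$ and $S_0=y^*R^{-1}$. The map $C\mapsto W$ has real Jacobian $|\det W|^{2n+2}$, and
$$W(I+CC^*)W^*=\bar R^{-1}+(W-S_0)R(W-S_0)^* .$$
It follows that $W$ is distributed as $\bar R^{-1/2}(Z+S)R^{-1/2}$, where $Z$ has law $\mathbf P_n$ and $S$ is a fixed symmetric matrix. So the integrand of \eqref{area} is the expectation in Proposition \ref{local} for
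$$T_e=R^{-1/2}A_e\bar R^{-1/2}.$$
The norm condition holds because $R\succeq I$.

Now $\|p\|^2$ is the determinant of the compression to $L$ of the positive operator $A\mapsto R^{-1}A\bar R^{-1}$. Put $\rho=\sum A_eA_e^*$, so that $\tr\rho=m$. Jensen's inequality, applied in an eigenbasis of the compression, gives
$$\log\|p\|^2\ge-2\tr(\rho\log R)\ge-2\tr(\rho\,yy^*).$$
By Fatou's lemma and Proposition \ref{local},
$$\delta(L)\gtrsim\sqrt{m!}\int_Le^{-4\tr(\rho\,yy^*)}\,dy .$$
In the coordinates $y=\sum\xi_eB_e$ we have $dy=\det\langle B_e,B_f\rangle\,d\xi$. The Hermitian form $4\tr(\rho\,yy^*)$ has trace $4\tr(\rho\sum B_eB_e^*)\le4m$, hence determinant at most $4^m$. So the integral is at least $(\pi/4)^m\det\langle B_e,B_f\rangle$.
\end{proof}

\section{A scaling of the constraints}

We are free to replace $L$ by $gLg^T$ before applying Proposition \ref{lower}. The only obstructions to a good choice of $g$ are blocks of zeros. This is a duality of Kempf--Ness type. It is close to Derksen's description of the $G$-stable rank \cite{De}, and to the minimax theorems of Hirai \cite{Hi} and of Sakabe, Do\u gan and Walter \cite{SDW}. We give a direct proof of the case we need.

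\begin{lemma}\label{scale}
Let $m\ge1$. There are bases of $\C^n$ and of $L$, and numbers $w_1,\dots,w_m>0$ and $a_1,\dots,a_n\ge0$ with $\sum a_u=m$, such that:
\begin{enumerate}
\item the entry $(u,v)$ of the $e$-th basis matrix vanishes whenever $w_e>a_u+a_v$;
\item for some $g\in GL_n$, the space $gLg^T$ has a basis $B_1,\dots,B_m$ with $\sum B_eB_e^*\preceq I$ and $\det\langle B_e,B_f\rangle\ge\frac12\prod w_e^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with an orthonormal basis $A_e$. For $\tau\ge1$ and Hermitian matrices $w\succ0$ and $a\succeq0$ of sizes $m$ and $n$, put
$$g=e^{-\tau a},\qquad B_e=\sum_f(e^{\tau w})_{ef}\,gA_fg^T,$$
$$\Psi_\tau(w,a)=\frac1{2\tau}\sum_e\|B_e\|^2+\tr a-\log\det w .$$
After unitary changes of bases that diagonalize $w$ and $a$,
\begin{equation}\label{diag}
\sum_e\|B_e\|^2=\sum_{e,u,v}|(A_e)_{uv}|^2e^{2\tau(w_e-a_u-a_v)} .
\end{equation}
This is at least $e^{2\tau(\|w\|-2\|a\|)}$, in operator norms. So
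$$\Psi_\tau\ge\max(0,\|w\|-2\|a\|)+\|a\|-\log\det w,\qquad\text{while}\qquad\Psi_\tau(I,I)\le m+n .$$
Hence $\Psi_\tau$ has a minimizer $(w_\tau,a_\tau)$, in a compact subset of its domain that does not depend on $\tau$.

The sum $\sum\|B_e\|^2$ is linear in $G=e^{2\tau w}$, and the gradient of $\log\det w$ with respect to $G$ is $G^{-1}w^{-1}/2\tau$. Stationarity in $G$ therefore says that
$$(\langle B_e,B_f\rangle)=w_\tau^{-1}.$$
The dependence on $a$ is through $g^*g\preceq I$, with $\tr a=-\frac1{2\tau}\log\det g^*g$. So for a unit vector $v$ we may replace $g$ by $(I-\epsilon vv^*)^{1/2}g$. To first order, this changes $2\tau\Psi_\tau$ by $\epsilon\bigl(1-2v^*(\sum B_eB_e^*)v\bigr)$. Hence $\sum B_eB_e^*\preceq\frac12I$.

Let $\tau\to\infty$ along a sequence for which $w_\tau$, $a_\tau$ and their eigenbases converge, with limit $(w,a)$. Since \eqref{diag} is $O(\tau)$, the limit satisfies (1) in its eigenbases. Property (2) holds for large $\tau$.

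Any pair $(w',a')$ that satisfies (1) in its eigenbases has $\Psi_\tau(w',a')\le m/2\tau+\tr a'-\log\det w'$. So $(w,a)$ minimizes $\tr a-\log\det w$ among such pairs. Comparing it with its positive multiples gives $\tr a=m$.
\end{proof}

\section{The proof of the formula}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bound is Proposition \ref{upper}. For the lower bound put $T=\sqrt m$. Let $U$ attain the minimum $f_L(T)$, and let $L'=L|_U$, of dimension $m'$. Then
$$T\codim U\le m,\qquad f_L(t)\le f_{L'}(t)+t\codim U,\qquad f_{L'}(T)=m' .$$
If $m'=0$, the integral is at most $m$, and $\delta(L)\ge1$ by Lemma \ref{restrict}.

Otherwise apply Lemma \ref{scale} to $L'$. Let $k(t)$ be the number of $u$ with $a_u\ge t/2$, so that $\int_0^\infty k(t)\,dt=2m'$. Let $U_t\subset U$ be spanned by the other basis vectors. It has codimension $k(t)$ in $U$, and every basis matrix with $w_e\ge t$ vanishes on it. Using $U_t$ in the definitions of $f_{L'}(t)$ and $f_{L'}(T)$, we get
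$$f_{L'}(t)\le\#\{e:w_e<t\}+t\,k(t),\qquad\#\{e:w_e\ge t\}\le T\,k(t).$$
Integrate against $dt/t$, the first inequality over $(0,T)$ and the second over $(T,\infty)$. This gives
$$\int_0^Tf_L(t)\frac{dt}t\le m+2m'+\sum_e\log^+\frac T{w_e},\qquad\sum_e\log^+\frac{w_e}T\le2m' .$$
So the integral is at most $5m+\sum_e\log(T/w_e)$. On the other hand, Lemma \ref{restrict}, Proposition \ref{lower} and Lemma \ref{scale}(2) give
$$\log\delta(L)\ge\log\delta(L')\ge\tfrac12\log m'!-\sum_e\log w_e-O(m).$$
Since $m^{m'}/m'!\le e^m$, the right side is at least $\sum_e\log(T/w_e)-O(m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
For an orthonormal basis of $L$, the matrix $\rho=\sum A_eA_e^*$ commutes with the group, so $\rho=(m/n)I$. Let $U$ have codimension $k$. A form of norm $1$ that vanishes on $U$ has squared norm at least $1/2$ in the $k$ rows orthogonal to $U$. Summing over an orthonormal basis, such forms span a space of dimension at most $2km/n$. Hence
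$$\min(m,nt/2)\le f_L(t)\le\min(m,nt),$$
and both bounds integrate to $m\log(n/\sqrt m)+O(m)$. For Gram spectrahedra, $L$ is the submodule $S^{2d}\C^k$ of $S^2(S^d\C^k)$, and $U(k)$ acts irreducibly on $S^d\C^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graph}]
The subspaces $U$ of given dimension with $\dim L|_U\le j$ form a projective variety, stable under the diagonal torus. By Borel's fixed point theorem, $f_L(t)$ is attained at a coordinate subspace, that is, by deleting vertices.

Let $e(t)$ count the edges with $\max(d_u,d_v)\le t$. Deleting a vertex removes at most $t$ of them, so $f_L(t)\ge e(t)$. Deleting the vertices with $d_u>t$ gives $f_L(t)\le e(t)+t\,\#\{u:d_u>t\}$. The last term contributes at most $\sum d_u\le2m$ to the integral, and the integral of $e(t)$ is the stated sum.
\end{proof}

\begin{example}
For the Max-Cut relaxation, Theorem \ref{maxcut} gives the following degrees, by the rank $s$ of $X$.
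$$
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\\hline
s=1&4&8&16&32&64&128\\
s=2&1&6&27&110&430&1652\\
s=3&0&0&0&2&28&248
\end{array}
$$
For instance, the last entry is
$$\psi_{(5,2,1)}\,g^{(5,2,1)}+\psi_{(4,3,1)}\,g^{(4,3,1)}=11\cdot16+6\cdot12=248 .$$
The first row counts the cuts. Here $f_L(t)=n\min(1,t)$, so the total degree is $n^{n/2}e^{O(n)}$.
\end{example}

\begin{example}
Prescribing the entries along a $d$-regular graph on $n$ vertices gives degree $(n/d)^{m/2}e^{O(m)}$, with $m=nd/2$. Prescribing $m$ entries in a single row gives only $e^{O(m)}$.
\end{example}

\begin{example}
Fix $k\ge2$. For the Gram spectrahedron of a general form of degree $2d$ in $k$ variables, $n/\sqrt m$ has order $d^{(k-1)/2}$. So, as $d\to\infty$,
$$\log\delta(L)=\frac{k-1}2\binom{k+2d-1}{2d}\bigl(\log d+O_k(1)\bigr).$$
\end{example}

\end{document}
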